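\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\od}{\overrightarrow{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{The oriented diameter of a graph\\ up to a doubly logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For vertices $u,v$ of a connected bridgeless graph, let $\mu(u,v)$ be the
least total length of two edge-disjoint $u$--$v$ paths. No orientation has
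a shorter round trip through $u$ and $v$. Guttmann-Beck and Hassin asked
whether some orientation keeps all round-trip distances within a constant
factor of $\max\mu(u,v)$, and confirmed this for planar graphs.
We prove that the best possible factor for $n$-vertex graphs lies between
$\Omega(\log\log n)$ and $O((\log\log n)^2)$.
The upper bound allows edge lengths, and gives a deterministic
polynomial-time $O((\log\log n)^2)$-approximation for the minimum diameter,
radius and average distance of a strong orientation.
We also show that approximating the oriented diameter within
$c\sqrt{\log\log n}$ is NP-hard for some $c>0$.
Unless $\mathrm P=\mathrm{NP}$, its optimal approximation ratio is
therefore $(\log\log n)^{\Theta(1)}$.
\end{abstract}

\section{Introduction}

In this paper $G$ denotes a finite, simple, connected graph with $n\ge3$
vertices. Its edges have positive integer lengths, and $G$ is
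\emph{unweighted} if they all equal one. We write $|H|$ for the total
length of a subgraph or walk $H$, and $\log$ has base two.
An orientation is \emph{strong} if it contains a directed path from each
vertex to each other vertex. By the theorem of Robbins~\cite{R39}, such an
orientation exists exactly when $G$ is bridgeless. The smallest diameter
of a strong orientation is the \emph{oriented diameter} $\od(G)$.

For vertices $u,v$ of a bridgeless graph $G$, define
\[
 \mu(u,v)=\min\{|P_1|+|P_2|:P_1,P_2\text{ are edge-disjoint $u$--$v$ paths}\},
 \qquad
 \mu(G)=\max_{u,v}\mu(u,v).
\]
We call $\mu(G)$ the \emph{cycle diameter}; the cycles in question are
closed trails. Two edge-disjoint $u$--$v$ paths form a closed trail, so by
Menger's theorem $\mu(u,v)$ is also the least length of a connected
bridgeless subgraph containing $u$ and $v$. Hence $\mu$ is a metric.
In a strong orientation $\vec G$, a directed $u$--$v$ path and a directed
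$v$--$u$ path together form such a subgraph, and therefore
\begin{equation}\label{eq:trivial}
 \dist_{\vec G}(u,v)+\dist_{\vec G}(v,u)\ge\mu(u,v).
\end{equation}

Chv\'atal and Thomassen~\cite{CT78} showed that the largest oriented
diameter of an unweighted bridgeless graph of diameter $d$ is between
$\tfrac12d^2+d$ and $2d^2+2d$. After an improvement by Babu, Benson,
Rajendraprasad and Vaka~\cite{BBRV21}, the leading coefficient was
determined by Ai, Feng, Lei and Ren~\cite{AFLR26}, whose upper bound is
$\tfrac12d^2+7d$; see also Chen, Lin, Wang and Zheng~\cite{CLWZ26}.
A joint paper of the two groups~\cite{ACF26} gives
$\lceil d^2/2\rceil+d+18$.

These theorems describe the worst graphs. For a given graph they locate
$\od(G)$ only between $d$ and about $d^2/2$. As approximation guarantees
they give the ratio $O(d)$, or $O(\sqrt n)$ when combined with the trivial
bound $n-1$ on directed distances. Computing $\od(G)$ exactly is
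NP-hard~\cite{CT78}. Fomin, Matamala and Rapaport~\cite{FMR04} showed that
every ratio below $\tfrac32$ is NP-hard as well, and oriented chordal
graphs with diameter at most $2d+1$.
Guttmann-Beck and Hassin~\cite{GH11} compared orientations with the cycle
diameter. They asked whether there is always an orientation in which all
round-trip distances are $O(\mu(G))$, and proved that this holds for
planar graphs.

Our main result is that every graph comes within a doubly logarithmic
factor of~\eqref{eq:trivial}, simultaneously for all pairs containing a
prescribed vertex.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
For every bridgeless graph $G$ on $n$ vertices and every $z\in V(G)$,
there is a strong orientation $\vec G$ such that
\begin{equation}\label{eq:main}
 \dist_{\vec G}(z,v)+\dist_{\vec G}(v,z)\le C(\log\log n)^2\,\mu(z,v)
 \qquad\text{for every }v\in V(G).
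\end{equation}
Such an orientation can be found in deterministic polynomial time.
\end{theorem}

The \emph{radius} of $\vec G$ is
$\min_z\max_v\max\{\dist_{\vec G}(z,v),\dist_{\vec G}(v,z)\}$, and its
\emph{average distance} is taken over ordered pairs of vertices.

\begin{corollary}\label{cor:approx}
Every bridgeless graph $G$ on $n$ vertices satisfies
\[
 \tfrac12\mu(G)\le\od(G)\le2C(\log\log n)^2\mu(G).
\]
The problems of finding a strong orientation of minimum diameter, of
minimum radius and of minimum average distance each have a deterministic
polynomial-time $O((\log\log n)^2)$-approximation algorithm.
\end{corollary}

A power of $\log\log n$ is needed both in the inequality and in the
algorithm for the diameter.

\begin{theorem}\label{thm:lower}
\textup{(a)} There are unweighted bridgeless graphs $G$ of every large
order $n$ with
\[
 \od(G)\ge\bigl(\tfrac18-o(1)\bigr)(\log\log n)\,\mu(G).
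\]
\textup{(b)} For some $c>0$, it is NP-hard to approximate the oriented
diameter of unweighted bridgeless graphs of large order $n$ within a
factor $c\sqrt{\log\log n}$.
\end{theorem}

Part~(a) answers the question of Guttmann-Beck and Hassin in the negative.

As in~\cite{CT78,AFLR26}, we build the orientation outwards from an
oriented core. Let $\varnothing\ne A\subseteq A'\subseteq V(G)$.
We say that $A$ \emph{extends to $A'$ at cost $c$} if some edges of
$E(G[A'])\setminus E(G[A])$ can be oriented so that every vertex of $A'$
has a directed path from $A$ and a directed path to $A$, each of length at
most $c$. Successive extensions orient disjoint sets of edges, so they can
be composed, and their costs add. Theorem~\ref{thm:main} follows quickly
from the next statement.

\begin{theorem}\label{thm:core}
Let $G$ be bridgeless, let $z\in A\subseteq V(G)$, and let $D$ be a
positive integer. Then $A$ extends at cost $O((\log\log n)^2D)$ to a set
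containing every vertex $v$ with $\mu(z,v)\le D$.
\end{theorem}

The proof has three steps. Ai, Feng, Lei and Ren~\cite{AFLR26} orient a
family of fundamental cycles whose branches carry three labels by
splitting it into two consistently oriented groups. We first show that
$O(\log\log n)$ groups suffice for all the ears of a shortest-path forest,
with no assumption on its branches. This accounts for one factor
$\log\log n$.

We next add ears according to a fixed schedule, in which ears of twice the
length are added half as often. A potential attached to a pair of
edge-disjoint paths shows that the core advances along every such pair at
a constant rate. The schedule loses a factor equal to the number of length
scales it uses.

Finally, we reduce the number of scales to $O(\log\log n)$. The omitted
scales matter only where the two paths run very close together. We cross
these places along two families of disjoint closed trails, and the route
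to any vertex has to switch trails at most $\log n$ times.

Section~\ref{sec:extension} contains the first two steps.
Section~\ref{sec:core} contains the third, together with the proofs of
Theorems~\ref{thm:core} and~\ref{thm:main} and Corollary~\ref{cor:approx}.
Section~\ref{sec:lower} derives both parts of Theorem~\ref{thm:lower} from
a single construction.

\section{Extending an orientation by ears}\label{sec:extension}

In Sections~\ref{sec:extension} and~\ref{sec:core}, the graph $G$ is
bridgeless, $L$ is the least power of two with $L\ge\log n+2$, and
$\lambda=\log L$. Thus $L\ge4$ and $\lambda=O(\log\log n)$.

For each nonempty $A\subseteq V(G)$, fix a shortest-path forest $F$ rooted
at $A$: every vertex outside $A$ is joined in $F$ to a parent on a shortest
path to $A$. The components of $F-A$ are the \emph{branches}. Each branch
is joined to $A$ by exactly one edge of $F$, at its \emph{top} vertex.
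An edge $xy\notin E(F)$ is \emph{crossing} if it has exactly one end in
$A$, or if its ends lie in different branches. Its \emph{ear} consists of
$xy$ and the forest paths from $x$ and $y$ to $A$, and has length
\[
 \dist_G(x,A)+|xy|+\dist_G(y,A).
\]
Let $A[b]$ consist of $A$ and the vertices of all ears of length at
most~$b$.

The second random choice in the next proof adapts the comparison of
fractional and local chromatic numbers by K\"orner, Pilotto and
Simonyi~\cite{KPS05}, and is related to Linial's colour
reduction~\cite{L92}.

\begin{lemma}[Simultaneous ears]\label{lem:ears}
Every nonempty set $A$ extends to $A[b]$ at cost $4\lambda b$.
\end{lemma}
\begin{proof}
Let $E^*$ be the set of crossing edges whose ears have length at most $b$.
We enlarge a set $B$ in rounds, starting from $B=A$. It will always be
contained in $A[b]$ and closed under taking parents. The forest $F$ stays
fixed, and we call the components of $F-B$ the \emph{pieces}.

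A round is specified by colouring the pieces red and blue. Select every
edge of $E^*$ that has exactly one end in $B$ or joins pieces of different
colours, and add the vertices of its ear. Direct the parent edge of each
added red vertex away from $B$, and that of each added blue vertex towards
$B$. Direct each selected edge from red to blue, from red to $B$, or from
$B$ to blue. Every added vertex then lies on a directed part of an ear
with both ends in $B$. Hence a round is an extension of cost~$b$.

For $x\notin A$, let $N(x)$ be the set of branches joined by an edge of
$E^*$ to $x$ or to a descendant of $x$. The branch containing $x$ is not
in $N(x)$. In a uniformly random colouring of the branches, a set of at
least $L$ branches is monochromatic with probability at most
$2^{1-L}\le1/(2n)$. So there is a colouring in which every set $N(x)$ of
size at least $L$ receives both colours. Use it for the first round.
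Each such $x$ lies on the ear of a selected edge, and is added.

Now consider the pieces left after the first round. For a piece $K$, let
$o(K)$ be the branch containing it, and put $N(K)=N(x)$, where $x$ is the
top of $K$. Then $N(K)$ has fewer than $L$ elements and does not contain
$o(K)$. Call two pieces adjacent if an edge of $E^*$ joins them.
If $K$ and $K'$ are adjacent, then $o(K')\in N(K)$. It follows that, for
every set $S$ of branches,
\[
 I_S=\{K:o(K)\in S\text{ and }N(K)\cap S=\varnothing\}
\]
is an independent set of pieces. If each branch is put into $S$
independently with probability $1/L$, a given piece lies in $I_S$ with
probability at least $L^{-1}(1-1/L)^{L-1}\ge1/(3L)$.
We may therefore repeatedly remove an independent set containing at least
a $1/(3L)$ fraction of the remaining pieces. Since $ne^{-L}<1$, nothing
remains after $3L^2$ removals.

Consequently the pieces can be labelled by binary strings of length
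$2\lambda+2$ so that adjacent pieces have different labels. Perform
$2\lambda+2$ further rounds. In the $i$th of them, colour each current
piece by the $i$th bit of the label it inherits.
An edge of $E^*$ with exactly one end in $B$ after the first round is
selected in the next round. For an edge with neither end in $B$ after the
first round, consider a round in which the labels of its ends differ.
Either both ends have already been added, or the edge is selected in that
round. Thus we finish with $B=A[b]$, after $2\lambda+3\le4\lambda$ rounds.
\end{proof}

To measure progress towards a vertex $v$, fix edge-disjoint paths
$P_1,P_2$ that end at $v$ and start at vertices $u_1,u_2$, possibly equal.
Put $\ell=|P_1|+|P_2|$. Suppose that $A$ contains $u_1,u_2$ but not $v$.
Let $x_i$ be the last vertex of $P_i$ in $A$, and put
\[
 p(A)=|P_1[u_1,x_1]|+|P_2[u_2,x_2]|.
\]
An \emph{$A$-rung} is a path $Q$ in $G-A$, possibly trivial, from a vertex
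$y_1$ after $x_1$ on $P_1$ to a vertex $y_2$ after $x_2$ on $P_2$.
Its \emph{value} is $|P_1[u_1,y_1]|+|Q|+|P_2[u_2,y_2]|$.
Let $q(A)$ be the least value of an $A$-rung, and put
\[
 g(A)=q(A)-p(A),\qquad \Phi(A)=p(A)+q(A).
\]
The trivial path at $v$ is a rung, so $0\le p(A)<q(A)\le\ell$.
If $A\subseteq A'$ and $v\notin A'$, every $A'$-rung is an $A$-rung.
Hence neither $p$ nor $q$ decreases when $A$ grows.

\begin{lemma}[Progress in one step]\label{lem:progress}
If $b\ge2g(A)$, $A'\supseteq A[b]$ and $v\notin A'$, then
$\Phi(A')\ge\Phi(A)+g(A)/2$.
\end{lemma}
\begin{proof}
We may assume that $q(A')\le q(A)+g(A)$. Take an $A'$-rung $Q$ of least
value, with ends $y_1,y_2$. The walk
$W=P_1[x_1,y_1]\,Q\,P_2[y_2,x_2]$ has both ends in $A$, and its length is
$q(A')-p(A)\le2g(A)\le b$. Branches and crossing edges will refer to $A$.
The ear of any crossing edge on $W$ has length at most $|W|$, so both
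ends of that edge lie in $A'$.

Let $x_i'$ be the last vertex of $P_i$ in $A'$, and let
$W'=P_1[x_1',y_1]\,Q\,P_2[y_2,x_2']$. This subwalk of $W$ has an internal
vertex, and all its internal vertices are outside $A'$. It therefore has
no crossing edge. Thus all its vertices outside $A$ lie in one branch $K$,
and any of its edges with an end in $A$ is the forest edge joining $K$ to
$A$. The first edge of $W'$ is in $P_1$ and the last is in $P_2$, so they
are different. Hence at most one of $x_1',x_2'$ is in $A$, and by symmetry
we may assume that $x_2'\in K$.

Put $\alpha_i=|P_i[x_i,x_i']|$, so that $\dist_G(x_i',A)\le\alpha_i$.
If $x_1'\in K$, the path in $K$ from $x_1'$ to $x_2'$ is an $A$-rung of
length at most $\alpha_1+\alpha_2$. Its value is at most
$p(A)+2(\alpha_1+\alpha_2)$.
Otherwise $x_1'=x_1$, and $P_1$ leaves $x_1$ along the forest edge to the
top of $K$. The path in $K$ from the top to $x_2'$ is then an $A$-rung of
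value $p(A)+\dist_G(x_2',A)+\alpha_2\le p(A)+2\alpha_2$.
In both cases
\[
 g(A)\le2(\alpha_1+\alpha_2)=2\bigl(p(A')-p(A)\bigr).\qedhere
\]
\end{proof}

The appropriate value of $b$ depends on $v$ and changes as the core grows.
We therefore interleave all scales, much as in the restart strategy of
Luby, Sinclair and Zuckerman~\cite{LSZ93}.
Let $\nu(t)$ be the largest power of two dividing $t$. For $a>0$, an
\emph{$a$-sweep} is a sequence $A_0\subseteq A_1\subseteq\cdots$ of
nonempty vertex sets with
\[
 A_t\supseteq A_{t-1}[a\nu(t)]\qquad(t\ge1).
\]
A power $2^j$ occurs at most $T/2^j$ times among $\nu(1),\ldots,\nu(T)$,
so
\begin{equation}\label{eq:ruler}
 \sum_{t=1}^{T}\nu(t)\le T(1+\log T).
\end{equation}

\begin{lemma}[Progress in a sweep]\label{lem:sweep}
If $(A_t)$ is an $a$-sweep and $u_1,u_2\in A_s$, then there is an integer
$t\in[s,s+72\ell/a]$ such that $v\in A_t$ or $g(A_t)<a$.
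\end{lemma}
\begin{proof}
Suppose not. Let $t$ be an integer in $[s,s+64\ell/a]$ and put
$g=g(A_t)$, so that $a\le g\le\ell$. Choose a power of two $k$ with
$4g\le ak<8g$. Then $t+k\le s+72\ell/a$. We claim that
\begin{equation}\label{eq:rate}
 \Phi(A_{t+k})-\Phi(A_t)\ge g/4>ak/32.
\end{equation}
Let $t'$ be the multiple of $k$ in $(t,t+k]$. If $\Phi$ has increased by
at least $g/4$ by time $t'-1$, the claim holds. Otherwise each of $p,q$
has increased by less than $g/4$, and so $3g/4<g(A_{t'-1})<5g/4$.
As $a\nu(t')\ge4g$, Lemma~\ref{lem:progress} shows that step $t'$
increases $\Phi$ by at least $3g/8$. This proves~\eqref{eq:rate}.

Apply~\eqref{eq:rate} repeatedly, starting from $t=s$, until the time
exceeds $s+64\ell/a$. The total increase of $\Phi$ exceeds $2\ell$, which
is impossible since $0\le\Phi\le2\ell$.
\end{proof}

Let $\mu(A,v)$ be the least total length of two edge-disjoint paths from
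$A$ to $v$, and put
\[
 A\langle b\rangle=\{v:\mu(A,v)\le b\}.
\]
This set grows with $A$. Identifying the vertices of $A$ and keeping
parallel edges, we obtain from the triangle inequality that
\begin{equation}\label{eq:triangle}
 \mu(A,v)\le\mu(A,w)+\mu(w,v).
\end{equation}

\begin{corollary}\label{cor:crude}
For every positive integer $b$, every nonempty set $A$ extends at cost
$O(\lambda b\log(2b))$ to a set containing $A\langle b\rangle$.
\end{corollary}
\begin{proof}
Put $A_0=A$ and $A_t=A_{t-1}[\nu(t)]$. Since lengths are integers, the
alternative $g(A_t)<1$ in Lemma~\ref{lem:sweep} never occurs. Hence
$A_{72b}\supseteq A\langle b\rangle$. The cost is bounded by
Lemma~\ref{lem:ears} and~\eqref{eq:ruler}.
\end{proof}

\section{Construction of the orientation}\label{sec:core}

We must replace the factor $\log(2b)$ in Corollary~\ref{cor:crude} by
$\lambda$. Fix a positive integer $a$, which will be the smallest scale of
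the main sweep. Corollary~\ref{cor:crude} will be applied only over short
distances and only occasionally.

\subsection{Prime pairs}

Call a pair of distinct vertices $u,v$ \emph{prime} if there is no vertex
$w$ with
\[
 \mu(u,w)\ge4a,\qquad \mu(w,v)\ge4a,\qquad
 \mu(u,w)+\mu(w,v)\le\mu(u,v)+2a.
\]
For such a pair, a sweep can stall only near the two ends.

\begin{lemma}[Crossing a prime pair]\label{lem:prime}
Let $(A_t)$ be an $a$-sweep such that
$A_t\supseteq A_{t-1}\langle5a\rangle$ whenever $L$ divides $t$.
If $u,v$ is a prime pair and $u\in A_s$, then $v\in A_t$ for some
$t\le s+72\mu(u,v)/a+2L$.
\end{lemma}
\begin{proof}
Take edge-disjoint $u$--$v$ paths $P_1,P_2$ of total length
$\ell=\mu(u,v)$. The set $A_{s+L}$ contains every $w$ with
$\mu(u,w)\le5a$. By Lemma~\ref{lem:sweep}, there is a time $t$ between
$s+L$ and $s+L+72\ell/a$ with $v\in A_t$ or $g(A_t)<a$.
We may assume the latter.

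Let $Q$ be an $A_t$-rung of least value, with ends $y_1,y_2$, and let
$x_i$ be the last vertex of $P_i$ in $A_t$. No vertex of $P_i[x_i,y_i]$
other than $y_i$ lies on $Q$, since otherwise a subpath of $Q$ would be a
rung of smaller value. Thus $P_1[x_1,y_1]\,Q\,P_2[y_2,x_2]$ is a trail of
length $g(A_t)<a$ with both ends in $A_t$. In particular,
\begin{equation}\label{eq:rung}
 |Q|<a\qquad\text{and}\qquad \mu(A_t,w)<a\quad\text{for every }w\in V(Q).
\end{equation}

Choose a minimal subpath $Q'$ of $Q$, possibly trivial, from a vertex $w$
of $P_1$ to a vertex $w'$ of $P_2$. It has no edge of $P_1\cup P_2$.
Therefore $P_1[u,w]\cup Q'\cup P_2[u,w']$ and
$P_1[w,v]\cup Q'\cup P_2[w',v]$ are closed trails, and
\[
 \mu(u,w)+\mu(w,v)\le\ell+2|Q'|<\ell+2a.
\]
Since $w\notin A_t$, we have $\mu(u,w)>5a$. The pair is prime, so
$\mu(w,v)<4a$. Now~\eqref{eq:triangle} and~\eqref{eq:rung} give
$\mu(A_t,v)<5a$, and hence $v\in A_{t+L}$.
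\end{proof}

\subsection{Two families of disjoint closed trails}

Define an auxiliary weighted graph on $V(G)$ as follows. Distinct vertices
$u,v$ are joined by a \emph{short link} if $\mu(u,v)\le aL$, and by a
\emph{long link} if $\mu(u,v)>aL$ and the pair is prime. In both cases the
link has weight $\lceil\mu(u,v)/(aL)\rceil$. The \emph{level} $h(v)$ is
the distance from the root $z$ to $v$ in this auxiliary graph.

\begin{lemma}\label{lem:level}
Every vertex $v$ satisfies $h(v)\le6\mu(z,v)/(aL)+1$.
\end{lemma}
\begin{proof}
Put $\ell=\mu(z,v)$. We may assume that $\ell>aL\ge4a$.
Start with the sequence $z,v$. While some consecutive pair is not prime,
insert between its members a vertex $w$ witnessing this. Each consecutive
pair has $\mu\ge4a$, and the sum of $\mu-2a$ over these pairs never
increases. So the procedure stops. Since $\mu\le2(\mu-2a)$ for each pair,
the final sum of the values of $\mu$ is at most $2\ell$.

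Next, while two successive pairs have values summing to at most $aL$,
delete their common vertex. The total does not increase, and pairs of
value greater than $aL$ are unaffected. At the end, every consecutive pair
of distinct vertices is a link. If there are $k$ pairs, then
$\lfloor k/2\rfloor aL\le2\ell$, so $k\le4\ell/(aL)+1$.
The total weight is at most $2\ell/(aL)+k$.
\end{proof}

A short link is realised by a closed trail of length at most $aL$, but
intersecting trails may not be orientable together. We resolve each
conflict in favour of the trail on which more vertices depend. The count
at the end of the proof is the familiar one for light edges in a heavy-path
decomposition~\cite{ST83}.

\begin{lemma}[Trail selection]\label{lem:trails}
There are families $\mathcal W_0,\mathcal W_1$, each consisting of
pairwise vertex-disjoint closed trails of length at most $aL$, and a tree
on $V(G)$ rooted at $z$, not necessarily a subgraph of $G$, with the
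following properties. Each vertex $v\ne z$, with parent $\pi(v)$, is
assigned one of three types:
\begin{enumerate}
\item[\textup{(i)}] $\pi(v)v$ is a long link of weight $h(v)-h(\pi(v))$;
\item[\textup{(ii)}] $h(\pi(v))=h(v)-1$, and a trail in
 $\mathcal W_0\cup\mathcal W_1$ contains $\pi(v)$ and $v$;
\item[\textup{(iii)}] $h(\pi(v))=h(v)-1$, and $\mu(\pi(v),v)\le2aL$.
\end{enumerate}
Every path in the tree starting at $z$ has at most $\log n$ vertices of
type~\textup{(iii)}.
\end{lemma}
\begin{proof}
For $v\ne z$, let $v^-$ precede $v$ on a shortest auxiliary path from $z$.
If $v^-v$ is a long link, put $\pi(v)=v^-$ and assign type~(i).
Otherwise choose a closed trail $W_v$ of length at most $aL$ through $v^-$
and $v$. Any two vertices of $W_v$ are joined by a short link, which has
weight one. Hence every vertex of $W_v$ has level $h(v)-1$ or $h(v)$.

We choose the remaining parents level by level, in decreasing order.
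A parent will always have a lower level than its child. So when the level
of $v$ is treated, the number $s(v)$ of descendants of $v$, including $v$,
is already determined. Consider the vertices of this level that still need
a parent, in nonincreasing order of $s(v)$.
If $W_v$ is disjoint from all trails already accepted at this level, accept
it, put $\pi(v)=v^-$, and assign type~(ii).
Otherwise $W_v$ meets an accepted trail $W_w$ with $h(w)=h(v)$ and
$s(w)\ge s(v)$. Put $\pi(v)=w^-$ and assign type~(iii).
The connected bridgeless graph $W_v\cup W_w$ shows that
$\mu(w^-,v)\le2aL$.

Let $\mathcal W_j$ consist of the trails accepted at levels congruent to
$j$ modulo two. Trails accepted at the same level are disjoint by
construction, and trails accepted at levels differing by at least two have
no vertex levels in common.
Finally, a vertex $v$ of type~(iii) has a sibling $w$ with $s(w)\ge s(v)$,
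so $s(\pi(v))\ge2s(v)$. This can happen at most $\log n$ times on the way
to the root.
\end{proof}

\subsection{Growing the core}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Put $a=n$, and replace each edge length $|e|$ by
$\lceil|e|\,aL^3/D\rceil$. Two paths have fewer than $2n$ edges in total,
so every vertex that has to be reached now satisfies
$\mu(z,v)\le aL^3+2n\le2aL^3$. A path of new length $c$ has original
length at most $cD/(aL^3)$. It therefore suffices to reach these vertices
at cost $O(\lambda^2aL^3)$ in the new lengths, which we use from now on.
By Lemma~\ref{lem:level}, they have level at most $13L^2$.

Take the tree and the families $\mathcal W_0,\mathcal W_1$ from
Lemma~\ref{lem:trails}. Put $A_0=A$. To obtain $A_t$, start with
$B=A_{t-1}$ and perform the following operations in order.
\begin{enumerate}
\item Extend $B$ to $B[a\nu(t)]$ by Lemma~\ref{lem:ears}.
\item If $L$ divides $t$, extend $B$ to a set containing
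 $B\langle5a\rangle$ by Corollary~\ref{cor:crude}.
\item If $L$ divides $t$, then for $j=0,1$ in turn, add the vertices of
 all trails of $\mathcal W_j$ that meet $B$.
\item If $L^2$ divides $t$, extend $B$ to a set containing
 $B\langle2aL\rangle$ by Corollary~\ref{cor:crude}.
\end{enumerate}
In operation~3, orient each added trail in its direction of traversal,
omitting the edges with both ends in $B$. The trails of one family are
disjoint, so these directions are compatible. Following a trail forwards
and backwards from a new vertex until $B$ is met shows that each family
costs at most $aL$.

The sequence $(A_t)$ satisfies the hypothesis of Lemma~\ref{lem:prime}.
Suppose that $\pi(v)$ has been added. If $v$ has type~(i), it is added
within a further
\[
 72\mu(\pi(v),v)/a+2L\le74L\bigl(h(v)-h(\pi(v))\bigr)
\]
steps. If it has type~(ii), operation~3 adds it within $L$ steps.
If it has type~(iii), operation~4 adds it within $L^2$ steps.
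Summing along the tree path from $z$, we see that $v$ is added by time
$74Lh(v)+L^2\log n$. Hence $A_T$ contains all the required vertices for
$T=1000L^3$.

By Lemma~\ref{lem:ears} and~\eqref{eq:ruler}, the total cost of
operation~1 up to time $T$ is at most
\[
 4\lambda aT(1+\log T)=O(\lambda^2aL^3).
\]
Since $a=n$, we have $\log(aL)=O(L)$. Operations~2 and~3 are performed
$T/L$ times at cost $O(\lambda aL)$ each, and operation~4 is performed
$T/L^2$ times at cost $O(\lambda aL^2)$ each. Together they cost
$O(\lambda aL^3)$.
\end{proof}

\subsection{Completion of the main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $\{z\}$, and apply Theorem~\ref{thm:core} successively with
$D=1,2,4,\ldots$ until every vertex has been added. Give the unused edges
arbitrary directions. A vertex $v\ne z$ is added by a stage with
$D<2\mu(z,v)$. The values of $D$ up to that stage sum to less than
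$4\mu(z,v)$, so both directed distances between $z$ and $v$ are
$O((\log\log n)^2\mu(z,v))$. In particular the orientation is strong.
The running time is treated in Remark~\ref{rem:algorithm}.
\end{proof}

\begin{remark}\label{rem:algorithm}
Both random choices in Lemma~\ref{lem:ears} can be made by the method of
conditional expectations, since each concerns at most $n$ events whose
conditional probabilities are given by explicit products.
The values $\mu(u,v)$ and the corresponding paths are found by minimum-cost
flow~\cite{S74}, and they determine the prime pairs, the levels and the
trails. One application of Theorem~\ref{thm:core} has $O(L^3)$ steps, each
using Lemma~\ref{lem:ears} at most $O(nL)$ times. The number of
applications is $O(\log\mu(G))$. The whole construction is thus
deterministic and polynomial in the size of the input, with lengths
written in binary.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
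Put $R=C(\log\log n)^2$. Apply Theorem~\ref{thm:main} with every root $z$,
and keep the best orientation for the objective in question.
Routing through the root gives diameter at most $2R\mu(G)$,
while~\eqref{eq:trivial} gives $\od(G)\ge\mu(G)/2$.
Similarly, with $r=\min_z\max_v\mu(z,v)$, we obtain radius at most $Rr$,
and every strong orientation has radius at least $r/2$.

Let $S$ be the least sum of distances over ordered pairs in a strong
orientation. By~\eqref{eq:trivial}, $\sum_{z,v}\mu(z,v)\le2S$, so some
root $z$ has $\sum_v\mu(z,v)\le2S/n$. For this root, the sum of distances
in our orientation is at most
\[
 n\sum_v\bigl(\dist_{\vec G}(z,v)+\dist_{\vec G}(v,z)\bigr)\le2RS.\qedhere
\]
\end{proof}

\section{Necessity of a doubly logarithmic factor}\label{sec:lower}

\subsection{From hypergraph colouring to orientations}

Let $X$ be a hypergraph on a set $U$, all of whose edges have at least two
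vertices. It is \emph{$k$-colourable} if $U$ has a $k$-colouring with no
monochromatic edge. Two vertices are neighbours if they share an edge, and
$B_i(u)$ denotes the resulting ball of radius $i$ about $u$.

Fix $m\ge1$. Let $0\le i\le m$, and let $c$ be a map into $\{0,1\}^m$
whose domain contains $B_i(u)$. The \emph{view} $[u,c]_i$ is the triple
consisting of $u$, $i$ and the first $i$ coordinates of $c$ restricted to
$B_i(u)$. We call $u$ its \emph{base}. Views of this kind are modelled on
Linial's neighbourhood graphs~\cite{L92}.
The \emph{parent} of $[u,c]_i$ is $[u,c]_{i-1}$ if $i\ge1$, and is a new
vertex $z$ if $i=0$. A view determines its parent, so the views form a
tree rooted at $z$.

A \emph{hub} is a pair $(e,c)$, where $e$ is an edge of $X$ and
$c:\bigcup_{u\in e}B_m(u)\to\{0,1\}^m$ is constant on $e$.
For every hub $(e,c)$ and every $u\in e$, take the tree path
\[
 z,\ [u,c]_0,\ [u,c]_1,\ \ldots,\ [u,c]_m,
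\]
and continue it to the hub by a path of length $m$ with new internal
vertices. Call the whole path a \emph{spoke} with base $u$.
Let $G(X,m)$ be the unweighted graph formed by $z$ and all the spokes.

Suppose that every ball $B_{m+1}(u)$ has at most $K$ vertices. Then there
are at most $2^{(m+1)K}|U|$ hubs, each with at most $K$ spokes, so
\begin{equation}\label{eq:size}
 |V(G(X,m))|\le2^{O(mK)}|U|.
\end{equation}

\begin{proposition}\label{prop:gadget}
The graph $G=G(X,m)$ is connected and bridgeless, and each of its vertices
$v$ has $\mu(z,v)\le4m+2$. If $X$ is $2$-colourable, then
$\od(G)\le8m+2$. If $X$ is not $2^m$-colourable, then $\od(G)\ge m^2$.
\end{proposition}
\begin{proof}
Two spokes of one hub have different bases, so they form a cycle of length
$4m+2$ through $z$. These cycles cover all edges, which proves the first
assertion. Given a red--blue colouring of $X$ with no monochromatic edge,
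direct the spokes with red bases away from $z$ and the others towards $z$.
Each spoke then lies on a directed cycle of length $4m+2$ through $z$,
and the diameter is at most $8m+2$.

Suppose that $X$ is not $2^m$-colourable, and fix a strong orientation of
$G$. We define $c^*:U\to\{0,1\}^m$ one coordinate at a time. Once the first
$i<m$ coordinates are defined on $U$, all views $[u,c^*]_i$ are determined.
Let coordinate $i+1$ of $c^*(u)$ be $1$ if $[u,c^*]_i$ is a vertex of $G$
whose parent edge is directed towards its parent, and $0$ otherwise.
By assumption, $c^*$ has a constant value $\beta$ on some edge of $X$.
This edge and the restriction of $c^*$ form a hub. Hence $G$ has a vertex
$x_0=[u_0,c^*]_m$ with $c^*(u_0)=\beta$.

For a view $x$ with base $u$, let $\theta(x)$ be the largest $i$ such that
$[u,c^*]_i$ is $x$ or an ancestor of $x$. Thus $\theta(x)\ge0$.
Put $\theta(z)=-1$. An undirected path from $x_0$ to $z$ consists of
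\emph{tree steps}, each along one parent edge, and \emph{hub steps}, each
of length $2m$ through a hub. A tree step between views preserves the
base. A tree step decreases $\theta$ only when it goes from some
$[u,c^*]_i$ to its parent, and then $\theta$ falls from $i$ to $i-1$.

Consider a hub step through $(e,c)$ from $x=[u,c]_m$ to $x'=[u',c]_m$,
and put $i=\theta(x)$. We claim that
\begin{equation}\label{eq:hub}
 \theta(x')\ge i-1,\qquad
 \text{and $c^*(u),c^*(u')$ agree in their first $i$ coordinates.}
\end{equation}
This is trivial for $i=0$. For $i\ge1$, the first $i$ coordinates of $c$
and $c^*$ agree on $B_i(u)$, which contains $B_{i-1}(u')$. This gives the
first assertion. The second follows because $u,u'\in B_i(u)$ and
$c(u)=c(u')$.

Along a path from $x_0$ to $z$, therefore, $\theta$ goes from $m$ to $-1$
and falls by at most one in each step. For $0\le i<m$, let \emph{stage $i$}
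be the part of the path from the first vertex with $\theta=i$ to the first
vertex with $\theta=i-1$. The stages have no steps in common.
Every step before stage $i$ starts at a view with $\theta\ge i+1$.
By~\eqref{eq:hub}, the base $u$ at the beginning of this stage has
$c^*(u)_{i+1}=\beta_{i+1}$. If the stage has no hub step, its last step
goes from $[u,c^*]_i$ to the parent of that view.

Apply this to a shortest directed path from $x_0$ to $z$, and to the
reverse of a shortest directed path from $z$ to $x_0$. Stage $i$ of the
first path has a hub step if $\beta_{i+1}=0$, and stage $i$ of the second
has a hub step if $\beta_{i+1}=1$. The two paths thus make at least $m$
hub steps in total. Their lengths sum to at least $2m^2$, so the diameter
is at least $m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(a)}]
Let $X$ be the complete graph on $2^m+1$ vertices. By~\eqref{eq:size},
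$G(X,m)$ has at most $2^{O(m2^m)}$ vertices. We can therefore choose
$m=(1-o(1))\log\log n$ so that it has at most $n-2$ vertices.
Bring the order up to $n$ by adding a clique that meets the graph only in
$z$. In any strong orientation, directed paths between old vertices avoid
the new ones. By Proposition~\ref{prop:gadget}, the resulting graph $G$
has $\od(G)\ge m^2$ and $\mu(G)\le8m+4$.
\end{proof}

\subsection{Hardness of approximation}

A \emph{Label Cover instance} consists of a bipartite graph with parts
$I,J$, an alphabet $\Sigma$, and a constraint on the labels of the two ends
of each edge. Its \emph{value} is the largest fraction of constraints
satisfied by a labelling $I\cup J\to\Sigma$. We use the theorem of
Moshkovitz and Raz~\cite[Theorem~11]{MR10}; the degree bounds are also
recorded in~\cite[Theorem~2.2]{Ru16}.

\begin{theorem}[Moshkovitz and Raz]\label{thm:MR}
There is a constant $\kappa$ such that, for $0<\varepsilon\le\frac12$ with
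$\varepsilon^{-\kappa}\le\log N$, a \textup{3SAT} formula of size $N$ can
be transformed in polynomial time into a biregular Label Cover instance
with both degrees and $\log|\Sigma|$ at most $\varepsilon^{-\kappa}$.
The value is $1$ if the formula is satisfiable, and at most $\varepsilon$
otherwise.
\end{theorem}

The hardness of colouring $2$-colourable hypergraphs is due to Guruswami,
H\aa stad and Sudan~\cite{GHS02}. We need a version in which the number of
neighbours is polynomial in the number of colours. Since large edges are
allowed, a standard list-decoding argument provides it.

\begin{lemma}\label{lem:hypergraph}
Let $N$ be large and $1\le m\le\sqrt{\log\log N}$. A \textup{3SAT} formula
of size $N$ can be transformed in polynomial time into a hypergraph $X$ in
which every vertex has at most $2^{O(m)}$ neighbours, such that $X$ is
$2$-colourable if the formula is satisfiable, and is not $2^m$-colourable
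otherwise.
\end{lemma}
\begin{proof}
Put $\delta=2^{-m-1}$, and apply Theorem~\ref{thm:MR} with
$\varepsilon=\delta^2/4$. Let
$M=\lceil8\delta^{-2}\ln(4|\Sigma|)\rceil=2^{O(m)}$.
By Hoeffding's inequality, a random vector in $\{\pm1\}^M$ has inner
product of absolute value greater than $\delta M/2$ with a fixed such
vector with probability at most $1/(2|\Sigma|)$. Exhaustive search
therefore finds, one at a time, vectors $f_\sigma\in\{\pm1\}^M$ for
$\sigma\in\Sigma$ with $|\langle f_\sigma,f_\tau\rangle|\le\delta M/2$
whenever $\sigma\ne\tau$.
Suppose that $k$ of these vectors are constant on one set of at least
$\delta M$ coordinates. Sum them with signs that make them all $1$ on this
set. The squared norm of the sum gives
$\delta Mk^2\le Mk+\delta Mk^2/2$, and hence
\begin{equation}\label{eq:list}
 k\le2/\delta.
\end{equation}

For $j\in J$, let $\Gamma(j)\subseteq I$ be its neighbourhood. Call a
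labelling $\sigma:\Gamma(j)\to\Sigma$ \emph{consistent} if some label of
$j$ satisfies all constraints at $j$ together with $\sigma$. We may assume
that each $j$ has a consistent labelling; otherwise the formula is
unsatisfiable, and we output the complete graph on $2^m+1$ vertices.
A labelling $\sigma$ colours $\Gamma(j)\times[M]$ by
$(i,r)\mapsto f_{\sigma(i)}(r)$, where $[M]=\{1,\ldots,M\}$.
Let $X$ have vertex set $I\times[M]$. For each $j$, take as edges all
subsets of $\Gamma(j)\times[M]$ that receive both colours under every
consistent labelling of $\Gamma(j)$.
Each vertex has at most $2^{O(m)}$ neighbours. Finding the vectors, and
listing the edges for one $j$, take time $2^{2^{O(m)}}\le N$.

A labelling satisfying all constraints gives a $2$-colouring of $X$.
Conversely, suppose that $X$ is $2^m$-colourable, and let $S$ be a largest
colour class. It contains at least a $2\delta$ fraction of the vertices.
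Put $S_i=\{r:(i,r)\in S\}$ and $I'=\{i:|S_i|\ge\delta M\}$, so that
$|I'|\ge\delta|I|$. For $i\in I'$, let $\Lambda_i$ be the set of labels
$\sigma$ for which $f_\sigma$ is constant on $S_i$.
By~\eqref{eq:list}, $|\Lambda_i|\le2/\delta$.

For each $j$, the set $S\cap(\Gamma(j)\times[M])$ is not an edge, so it is
monochromatic under some consistent labelling $\sigma_j$. In particular,
$\sigma_j(i)\in\Lambda_i$ for all $i\in I'\cap\Gamma(j)$.
Give $j$ a label witnessing the consistency of $\sigma_j$. Give each
$i\in I'$ a uniformly random label from $\Lambda_i$, and label the rest of
$I$ arbitrarily. Every constraint at a vertex of $I'$ is satisfied with
probability at least $\delta/2$. By regularity, the value is at least
$\delta^2/2>\varepsilon$, so the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(b)}]
Given a formula of large size $N$, put
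$m=\lfloor c_0\sqrt{\log\log N}\rfloor$ for a small constant $c_0>0$, and
take $X$ from Lemma~\ref{lem:hypergraph}. Its balls of radius $m+1$ have at
most $K=2^{O(m^2)}$ vertices, and $mK\le\log N$ if $c_0$ is small enough.
By~\eqref{eq:size}, the graph $G(X,m)$ has polynomial size, and listing its
hubs constructs it in polynomial time. Attach triangles at $z$ if
necessary, so that its order $n$ satisfies $N\le n\le N^{O(1)}$.
This preserves the bounds in Proposition~\ref{prop:gadget}.

The oriented diameter is at most $8m+2$ if the formula is satisfiable, and
at least $m^2$ otherwise. The ratio of these numbers is
$\Omega(\sqrt{\log\log n})$.
\end{proof}

Thus the largest value of $\od(G)/\mu(G)$ over graphs of order $n$ is
$(\log\log n)^{\Theta(1)}$, and so is the best polynomial-time
approximation ratio for $\od(G)$ unless $\mathrm P=\mathrm{NP}$.
We have not determined the exponents. The first lies between $1$ and $2$,
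and the second between $\tfrac12$ and $2$.

\end{document}
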